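# How many copies does an envy-free allocation need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a multiset of indivisible items and $n$ additive agents who form $d\ge2$ groups. Agents in a group share a valuation, the group sizes have greatest common divisor $r$, and the valuations of different groups make an angle of at least $\delta$. Gorantla, Marwaha and Velusamy showed that a complete envy-free (EF) allocation exists once the number of items of each type is a multiple of $r$ and exceeds some threshold. We prove two results.

1. For any number of types, the worst-case threshold is $n^2/(rd\delta)$ up to a power of $\log d$. When $\delta$ is polynomially small in $d$, it is
$$\Theta\!\left(\frac n\delta\left(\frac n{rd}-1+\frac1{\sqrt{\log d}}\right)\right).$$
For pairwise distinct valuations the threshold is thus nearly linear in $n/\delta$. The previous bound was $O(n^3/\delta^2)$.
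2. We replace divisibility by $r$ with a condition that is necessary and sufficient for large supplies.

## 1 Introduction

An allocation is *envy-free* if nobody prefers another agent's bundle to their own. With indivisible items, a complete EF allocation may fail to exist. Gorantla, Marwaha and Velusamy [1] found that this obstruction largely disappears when the items come in many copies and the agents disagree about their values. They asked how many copies are needed in general. They also asked exactly which valuations admit an EF allocation whenever there are enough copies. This paper addresses both questions.

### 1.1 Setup

There are $t$ types of items, and $m\in\mathbb Z^t_{\ge0}$ lists the supply of each type. The agents form $d$ groups of sizes $n_1,\dots,n_d$, and $r:=\gcd(n_1,\dots,n_d)$. An agent of group $i$ values a bundle $x\in\mathbb Z^t_{\geq 0}$ at $u_i\cdot x$, where $u_1,\dots,u_d\in\mathbb R^t_{\ge0}$ are distinct unit vectors. The valuations are *$\delta$-separated* if their pairwise angles are at least $\delta$. All allocations are complete. We write $|\cdot|$ for the Euclidean norm, and all implied constants are absolute.

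Let $r\mid n$, $2\le d\le n/r$ and $0<\delta\le\pi/2$. Consider all instances with at most $n$ agents, $d$ groups whose sizes have greatest common divisor $r$, and $\delta$-separated valuations on any number of types. Let $\mu=\mu(n,d,r,\delta)$ be the least nonnegative integer such that each of them has an EF allocation whenever $m\ge\mu\mathbf 1$ and $m\equiv0\pmod r$.

### 1.2 Our results

#### 1.2.1 Result 1: the size of the threshold

The bounds in [1] are $O(n^2\sqrt t/(r\delta))$ and $\Omega(n^2/(r\delta))$ for $d=2$, and $O(n^2/(r\delta))$ for $t=2$. Gagushin, Mertzanidis and Psomas [2] gave the first general bound, $O(tn^3/(r\delta^2))$, and the bound $O(n^3/\delta^2)$ for $d=n$. We show that the threshold does not grow with $t$, and that it falls almost in inverse proportion to the number of groups.

**Theorem 1.1.** *For all $n,d,r,\delta$,*
$$\mu=O\!\left(\frac{n^2\log^6d}{rd\delta}\right).$$
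*If $\delta$ is below an absolute constant, then $\mu=\Omega\big(n^2/(rd\delta\sqrt{\log d})\big)$.*

For small $\delta$ we determine the exact order.

**Theorem 1.2.** *There is an absolute constant $c$ such that, for all $n,d,r$ and all $\delta\le d^{-c}$,*
$$\mu=\Theta\!\left(\frac n\delta\left(\frac n{rd}-1+\frac1{\sqrt{\log d}}\right)\right).$$

This is $\Theta(n^2/(rd\delta))$ for $d\le0.99\,n/r$, and $\Theta(n/(\delta\sqrt{\log n}))$ for $d=n$. Some restriction on $\delta$ is necessary.

**Theorem 1.3.** *For $d=n\ge4$ and $\delta=1/(5n)$, we have $\mu=\Omega(n/\delta)$, already with two types.*

We now outline the proofs. We allow bundles with negative entries, and look for small EF systems of bundles whose total is prescribed modulo $n$.

The earlier proofs leave slack between every two groups and then round. We avoid paying for all this slack at once. For Theorem 1.1, we suppose that some character of $\mathbb Z_n^t$ is almost trivial on all small systems. We then trace a jump in its value to sets of groups of smaller and smaller diameter, adding slack only where the jump occurs. The costs form a geometric series, and the last step gives a contradiction.

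For Theorem 1.2, we show that agents with nearly equal valuations share a unit of value. We take one unit from each agent of a chosen set and compensate them with items on which the valuations differ. Sudakov's inequality shows that this compensation is cheap when there are many valuations.

#### 1.2.2 Result 2: the exact divisibility condition

Let $Z_i:=\{z\in\mathbb Z^t:u_i\cdot z=0\}$ and $\Lambda:=r\mathbb Z^t+Z_1+\dots+Z_d$. Here $d=1$ is allowed.

**Theorem 1.4.** *If $m$ has an EF allocation, then $m\in\Lambda$. Conversely, for any valuations and group sizes there is a $\mu'$ such that every $m\in\Lambda$ with $m\ge\mu'\mathbf1$ has an EF allocation. In particular, all sufficiently large supplies have an EF allocation if and only if $\Lambda=\mathbb Z^t$.*

This answers the second question of [1].

### 1.3 Future questions

1. For $\delta>d^{-c}$, our bounds leave a gap of a power of $\log d$. Is $\mu=O(n^2/(rd\delta))$ for every $\delta$?
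2. Can the allocations of Theorem 1.1 be found in polynomial time?

### 1.4 Related work

From [1] we take the restriction to equal bundles within a group, and the use of irrational values to force this restriction. The second lower bound in Section 5 extends their two-group construction. The quantity $n/(rd)$ already occurs there, as a bound on Bézout coefficients.

Two of our ingredients are related to [2]. The menu in the proof of Lemma 3.4 is a local version of their Relative Norm mechanism. The weights $\pi_a$ in Section 4.2 are a version of the average normalized valuation that they use for proportionality.

Bentert et al. [3] remove envy by adding goods. They use the fact that agents with non-proportional valuations can be given arbitrarily large slack, which Lemma 2.3 quantifies. Divisibility also governs EF allocations for random valuations [4].

## 2 Preliminaries

Until Section 6 we give equal bundles to agents of the same group. Dividing $m$ and all $n_i$ by $r$ then leaves the problem unchanged. So we assume $r=1$ and put $K:=n/d$. Our upper bounds increase with $n$, so in proving them we take $n=\sum_i n_i$.

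A *pattern* is a tuple $x=(x_1,\dots,x_d)$ of vectors in $\mathbb Z^t$, possibly with negative entries, such that $u_i\cdot x_i\ge u_i\cdot x_j$ for all $i,j$. Its *residue* is $\sum_i n_ix_i\bmod n$. Its *size* is $\|x\|:=\max_i\|x_i\|_\infty$. Its *load* is
$$\max_a\Big(\sum_i n_ix_{i,a}-n\min_i x_{i,a}\Big)\le2n\|x\|.$$
Sums of patterns are patterns, and size and load are subadditive. If every group picks a favorite vector from a common finite *menu*, the result is a pattern.

**Lemma 2.1.** *If every residue is attained by a pattern of load at most $\ell$, then every $m\ge\ell\mathbf1$ has an EF allocation.*

*Proof.* Take $x$ with residue $m$, and add the integer vector $(m-\sum_j n_jx_j)/n$ to every bundle. The total becomes $m$, and every entry of type $a$ is at least $(m_a-\ell)/n\geq 0$. ∎

**Lemma 2.2.** *Let $f\in\mathbb R^t$, and let $a_1,\dots,a_s$ be unit vectors. Every coset of $q\mathbb Z^t$ in $\mathbb Z^t$ contains an $x$ with $\|x-f\|_\infty\le q$ and $|a_l\cdot(x-f)|\le q\sqrt s/2$ for all $l$.*

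*Proof.* Round each coordinate independently to one of its two neighbors in the coset, without bias. Then $\mathbb E\sum_l(a_l\cdot(x-f))^2\le sq^2/4$. ∎

The next lemma allows the $u_i$ to have negative entries. It uses only $|u_i-u_j|\ge\delta/2$.

**Lemma 2.3.** *For every group $i$, $T\ge1$ and $\lambda\ge0$, there is a pattern $p$ of size $O(T(1/\delta+\lambda))$ such that, for all $j\ne i$,*
$$u_i\cdot(p_i-p_j)\ge T,\qquad u_j\cdot(p_j-p_i)\ge M_j:=T(1+\lambda|u_j-u_i|).$$

*Proof.* Round $4M_j(u_j-u_i)/|u_j-u_i|^2$ by Lemma 2.2 to get $z_j\in\mathbb Z^t$ with $u_j\cdot z_j\ge M_j$ and $u_i\cdot z_j\le-M_j$. Set $p_i=0$, and let the other groups choose from the menu $\{z_j\}$. ∎

We use a standard consequence of Kneser's theorem [5].

**Lemma 2.4.** *If $0\in S$ and $S$ generates a finite abelian group $G$, then every element of $G$ is a sum of $h:=\lfloor2|G|/|S|\rfloor$ elements of $S$.*

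*Proof.* Otherwise the stabilizer $H$ of the sumset $hS$ is a proper subgroup, so $|S+H|\ge2|H|$. Kneser's theorem gives $|hS|\ge h|S+H|-(h-1)|H|\ge(h+1)|S|/2>|G|$, which is impossible. ∎

**Lemma 2.5.** *Let $\alpha\in\mathbb R^d$ satisfy $\sum_i\alpha_i=0$. Every element of $\mathbb Z_n$ equals $\sum_i n_iy_i$ for some $y\in\mathbb Z^d$ with $|\alpha\cdot y|\le2K\|\alpha\|_\infty$.*

*Proof.* Order the groups greedily so that all partial sums of the $\alpha_i$ are at most $\|\alpha\|_\infty$ in absolute value. The $d$ partial sums $0,n_1,n_1+n_2,\dots,n-n_d$ are distinct and generate $\mathbb Z_n$. Apply Lemma 2.4 to them. ∎

## 3 The upper bound for arbitrary $\delta$

### 3.1 Proof of the upper bound in Theorem 1.1

When there are few groups, we can afford to adjust each group separately.

**Lemma 3.1.** *Let $I$ be a set of groups. Let positive integers $L_i$ and positive reals $T_i$ satisfy $\sum_{i\in I}(L_i/T_i)^2\le1$. Suppose that every integer is congruent modulo $q$ to some $\sum_{i\in I}n_iy_i$ with integers $|y_i|\le L_i$. Then for every $z\in\mathbb Z^t$ there is a pattern $x$ with*
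$$\sum_i n_ix_i\equiv z\pmod q,\qquad \|x\|=O\Big(\big(1/\delta+\sqrt{\log d}\big)\sum_{i\in I} T_i\Big).$$

*Proof.* For $i\in I$, take the pattern $p^i$ of Lemma 2.3 with $T=4T_i$ and $\lambda$ a large multiple of $\sqrt{\log d}$. Let $z'$ be $z$ minus the totals $\sum_jn_jp^i_j$ of all these patterns.

Fix a type $a$. The integer solutions of $\sum_i n_iy_{i,a}\equiv z'_a\pmod q$ with $|y_{i,a}|\le2L_i$ meet every closed orthant, as we see by shifting the box in the hypothesis by $(\pm L_i)_i$. Hence their convex hull contains $0$. Choose a random solution with mean zero, independently for each $a$.

By Chebyshev's inequality, with probability at least $3/4$ we have $|u_i\cdot y_i|\le4T_i$ for all $i$. By Hoeffding's inequality, with probability at least $3/4$ we have $|(u_j-u_i)\cdot y_i|\le4T_i\lambda|u_j-u_i|$ for all $i,j$. When both events occur, $p^i$ remains a pattern after $y_i$ is added to its $i$th bundle. Sum these patterns. ∎

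**Lemma 3.2.** *If $n\ge d^6$, the hypothesis of Lemma 3.1 holds with $q=n$ and $\sum_i T_i=O(K)$.*

We prove this in Appendix A. With Lemma 2.1 it gives
$$\mu=O\big(nK(1/\delta+\sqrt{\log d})\big)\qquad\text{for instances with }n\ge d^6. \tag{1}$$

The main step for $n<d^6$ is the following bound, which we prove in Section 3.2.

**Proposition 3.3.** *Let $u_1,\dots,u_d\in\mathbb R^t$ be $\delta$-separated unit vectors with entries of any sign. Every residue is attained by a pattern of size $O(Kt^{5/2}\log^2n/\delta)$.*

To remove the dependence on $t$, we use $O(\log n)$ signed combinations of the types as new types. Fix a target residue. Choose a random representative $z^0\in(-n,n)^t$ with independent coordinates of mean zero.

Let $s=\lceil\log_2n\rceil$. For $l<s$ write $z^l=2z^{l+1}+b^l$, where $b^l_a$ is zero if $z^l_a$ is even and an independent random sign otherwise. Put $b^s=z^s$. Then $z^0=\sum_l2^lb^l$, and each $b^l\in\{-1,0,1\}^t$ has independent coordinates of mean zero. By Hoeffding's inequality we can fix an outcome with $|u_i\cdot b^l|=O(\sqrt{\log n})$ for all $i,l$.

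By [6], for any $N$ vectors and any $k_0$ above a constant times $\log N$, there are $\sigma_1,\dots,\sigma_{k_0}\in\{\pm1\}^t$ such that $\sum_l(\sigma_l\cdot y)^2=(1\pm\frac14)k_0|y|^2$ for each of these vectors $y$. Apply this to $e,e',e\pm e'$, where $e,e'$ is an orthonormal basis of a plane $\operatorname{span}(u_i,u_j)$, for all pairs $i\neq j$. With $k_0=\Theta(\log n)$, the estimate then holds on all these planes, with $\frac12$ in place of $\frac14$.

Let $B$ be the matrix whose $k=O(\log n)$ columns are the $b^l$ and the $\sigma_l$. The vector $B^{\mathsf T}u_i$ has length $O(\log n)$. Its distance from the line spanned by $B^{\mathsf T}u_j$ is at least $\sqrt{k_0/2}\,\sin\delta$. So these vectors are $\Omega(\delta/\sqrt{\log n})$-separated.

Proposition 3.3 gives a pattern $x$ for them with residue $(1,2,\dots,2^s,0,\dots,0)$. Then $(Bx_i)_i$ is a pattern for the original valuations with the target residue. Its size is at most $k\|x\|=O(K\log^6n/\delta)$. Since $n<d^6$, Lemma 2.1 completes the proof. ∎

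### 3.2 Proof of Proposition 3.3

Let $R$ be a sufficiently large constant times $K\sqrt t/\delta$.

**Lemma 3.4.** *Let $\theta\in\frac1n\mathbb Z^t$. If $\theta\cdot\sum_i n_ix_i$ is within $1/10$ of an integer for every pattern $x$ of size at most $R$, then $\theta\in\mathbb Z^t$.*

*Proof.* Choose $\alpha_i\in(-\frac12,\frac12]^t$ congruent to $n_i\theta$ modulo $\mathbb Z^t$, and put $\Phi(x)=\sum_i\alpha_i\cdot x_i$. For a pattern of size at most $R$, the number $\Phi(x)$ is within $1/10$ of an integer $\iota(x)$. It follows that $\iota(x+p)=\iota(x)+\iota(p)$ whenever all three patterns have size at most $R$.

**Step 1: the $\alpha_i$ are small.** Let $L=\lceil2K\rceil$, and take the pattern of Lemma 2.3 with $T=L$ and $\lambda=0$. It remains a pattern when $le_a$ is added to its $i$th bundle, for $0\le l\le L$. So each $l\alpha_{i,a}$ is within $1/5$ of an integer. Induction on $l$ shows that this integer is $0$. Hence $|\alpha_{i,a}|\le1/(5L)$.

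**Step 2: a jump of $\iota$ can be localized.** Call a pair of patterns $(x,x')$ a *$D$-step* if

- $0\le u_i\cdot(x_i'-x_i)\le1$ for all $i$, and
- $|u_i-u_j|\le D$ for all $i,j$ in $S:=\{i:x_i\ne x_i'\}$.

Call it *bad* if $\iota(x)\ne\iota(x')$. We show that a bad $D$-step with $D\le2$ yields a bad $D/2$-step whose sizes are larger by only $O(\sqrt t/D)$.

Fix $l_0\in S$ and let $A=256\sqrt t/D^2$. For $l\in S$, let $z_l$ be an integer point nearest to $A(u_l-u_{l_0})$. Let $p$ be a pattern given by the menu $\{z_l\}$, so $\|p\|=O(\sqrt t/D)$. For $i,l\in S$,
$$u_i\cdot(z_i-z_l)\ge\tfrac A2|u_i-u_l|^2-\sqrt t.$$
Thus, if $i$ values $z_l$ within $1$ of its favorite, then $|u_i-u_l|\le D/8$. Applying this to both $i$ and $j$ with $z_l=p_j$ gives
$$i,j\in S,\quad u_i\cdot p_j\ge u_i\cdot p_i-1\quad\Longrightarrow\quad|u_i-u_j|\le D/4. \tag{2}$$

Start from $x+p$, and regard its bundles as a menu. Add the vectors $x'_j+p_j$, $j\in S$, to this menu one at a time. Each time, group $j$ takes the new vector, and any other group takes it exactly when it is strictly better than its current one.

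For each $i$, the vector $x_i'+p_i$ is a favorite of $i$ in the final menu. Therefore every group always holds a favorite in the current menu, groups outside $S$ never move, and the process ends at $x'+p$. A group $i$ that moves when $x'_j+p_j$ is added satisfies
$$u_i\cdot(x_i+p_i)\le u_i\cdot(x_j'+p_j)\le u_i\cdot x_i+1+u_i\cdot p_j .$$
By (2), consecutive patterns form $D/2$-steps. Since $\iota(x+p)\ne\iota(x'+p)$, one of them is bad.

**Step 3: there is no bad $2$-step of size at most $1$.** Otherwise, repeat Step 2 until $D<\delta/2$. The sizes grow by $O(\sqrt t/\delta)$ in total, so they stay well below $R$. We obtain a bad step $(x,x')$ in which only one group $i$ moves.

Join $x_i$ to $x_i'$ by a lattice path with unit steps that stays within $\ell_\infty$-distance $1$ of the segment between them. Every point of the segment satisfies the EF inequalities. So every point of the path gives a pattern once we add the pattern of Lemma 2.3 with $T=\sqrt t$ and $\lambda=0$. By Step 1, each unit step changes $\Phi$ by at most $1/10$, and hence leaves $\iota$ unchanged. This is a contradiction.

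**Step 4: conclusion.** Let $x$ be a pattern given by the menu $\{0,e_a\}$. Both $(0,x)$ and $((e_a,\dots,e_a),x)$ are $2$-steps, so $\iota(e_a,\dots,e_a)=0$. The sum $\sum_i\alpha_{i,a}$ is an integer because $n\theta_a$ is, and so it equals $0$.

By Lemma 2.5, every multiple of $\theta_a$ is within $2K/(5L)\le1/5$ of an integer. As in Step 1, this forces $\theta_a\in\mathbb Z$. ∎

Now let $G=\mathbb Z_n^t$, and let $E\ni0$ be the set of residues of patterns of size at most $R$. By Lemma 3.4, every nontrivial character $\chi$ of $G$ has $|1-\chi(g)|\ge1/2$ for some $g\in E$.

For some $j=O(\log|G|)$, the sumset $X=jE$ satisfies $|X+E|\le\frac98|X|$. Then $|X\triangle(X+g)|\le|X|/4$ for all $g\in E$. This gives $|1-\chi(g)|\,|\mathbb E_X\chi|\le1/4$, so $|\mathbb E_X\chi|\le1/2$ for all nontrivial $\chi$.

By Fourier inversion, a sum of $\lceil\log_2|G|\rceil$ independent uniform elements of $X$ takes every value with positive probability. So every residue is attained by a sum of $O(t^2\log^2n)$ patterns of size at most $R$. ∎

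## 4 The upper bound for small $\delta$

In this section we prove the upper bound in Theorem 1.2. It follows from (1) if $n\ge d^6$, and from Theorem 1.1 if $n$ is bounded. So we assume that $n$ is large and $\delta\le n^{-c/6}$.

The letter $P$ denotes a bound $n^{O(1)}$ that may change from line to line, with an exponent independent of $c$. We choose $c$ last, so $P\delta$ is smaller than any power of $1/n$ that we need. An *$n$-rounding* of a vector is a point of $n\mathbb Z^t$ given by Lemma 2.2 for $u_1,\dots,u_d$. It changes each coordinate by at most $n$ and each group's value by at most $n^2/2$.

### 4.1 Clusters and their coins

Let $\Delta=n^{11}\delta$. Join groups $i$ and $j$ by an edge if $\min_{0\le s\le1}\|(1-s)u_i-su_j\|_1\le\Delta$. *Components* refer to this graph.

**Lemma 4.1.** *Suppose that integer bundles $x_1,\dots,x_d$ cause no envy within a component, and envy at most $n^7$ between components. Then they can be made into a pattern by adding vectors of $n\mathbb Z^t$ of $\ell_\infty$-norm at most $1/(n\delta)$.*

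*Proof.* Let $i,j$ lie in different components. The minimax theorem gives a $z$ with $\|z\|_\infty\le1$, $u_i\cdot z\ge\Delta$ and $u_j\cdot z\le-\Delta$. The menu consisting of $0$ and an $n$-rounding of $2n^7z/\Delta$ gives each of $i,j$ slack $n^7$ against the other. Add these patterns for all such pairs. Their total size is at most $n^9/\Delta+n^3\le1/(n\delta)$. ∎

A *cluster* is a union $C$ of components together with the following data:

- a vector $w\ge0$, and numbers $\gamma\in[1/P,5]$ and $D\in[\delta,P\delta]$;
- scalar multiples $v_i=(1\pm P\delta)u_i$ for $i\in C$;
- a set of residues in $\mathbb Z_n^t$, called *coins*.

With $\eta:=\delta^2/(n^3D^2)$, we require three properties.

**(a)** $\|v_i-\gamma w\|_1\le D$ for all $i\in C$.

**(b)** For every real $f\perp w$ and every coin $y$, there is an integer vector $x\equiv y\pmod n$ with $\|x-f\|_\infty\le1/(n\delta)$ and $|v_i\cdot(x-f)+\gamma|\le\eta\gamma$ for all $i\in C$.

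**(c)** Every residue equals $y+ky'$ for some coins $y,y'$ and some integer $k$.

Informally, $\gamma$ is the cluster's unit of value, and accepting a coin costs one unit.

**Lemma 4.2.** *Every component is a cluster of one of two kinds. It is either* fine*, with $\gamma=1/n$, or* coarse*, with $w\in\mathbb Z^t$ and $\|w\|_1\le4/\gamma^2$. A union of coarse components with the same $w$ is also a cluster, with the $\gamma$ of any one of them.*

*Proof.* On an edge, the minimizing $s$ satisfies $|1-2s|\le\Delta$, since the valuations are unit vectors. Let $u$ be one of the valuations in the component. Rescaling along a spanning tree gives multiples $v_i$ with $\|v_i-u\|_1\le4n\Delta\le n^{13}\delta$. Put $\epsilon=n^{-32}$ and $L=n^{-80}/\delta$.

*Case (i): some $g\in\mathbb Z^t$ has $\|g\|_\infty\le L$ and $\epsilon/2\le u\cdot g\le\epsilon$.* Take $\gamma=1/n$, $w=nu$ and $D=n^{13}\delta$, and let every residue be a coin. Only (b) needs proof.

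Round $f$ into the class $y$, changing its $u$-value by at most $n/2$. Then add $kng$, for an integer $|k|\le2/\epsilon$, to get $|u\cdot(x-f)+\gamma|\le n\epsilon$. We have $\|x-f\|_\infty\le3n^{-47}/\delta$. Replacing $u$ by $v_i$ therefore changes the value by at most $3n^{-34}$. The total error is below $\eta\gamma=n^{-30}$.

*Case (ii): there is no such $g$.* Considering the multiple $\lfloor\epsilon/|u\cdot z|\rfloor z$ shows that, for $z\in\mathbb Z^t$,
$$|u\cdot z|\le\epsilon\quad\Longrightarrow\quad|u\cdot z|\le\|z\|_\infty/L. \tag{3}$$

Round $3u$ to $g_0\in\mathbb Z^t$ with $\|g_0\|_\infty\le4$ and $\gamma_0:=u\cdot g_0\in[2,4]$. For each type $a$, Dirichlet's theorem gives a reduced fraction $p_a/q_a\ge0$ with $q_a\le4/\epsilon$ and $|u\cdot(q_ae_a-p_ag_0)|\le\epsilon$. By (3), the $a$th coordinate of $u$ is $\gamma_0p_a/q_a\pm P\delta$.

Select types one at a time, each increasing the least common multiple $q$ of the selected denominators. Stop when $q>8/\epsilon$ or when all $q_a$ divide $q$. Then $q\le P$, and at most $\log_2q$ types are selected. Write $1/q=k_0+\sum_a k_ap_a/q_a$, summing over the selected types, with integer coefficients and $0\le k_a<q$. The vector $g=k_0g_0+\sum_a k_ae_a$ has $\|g\|_\infty\le P$ and
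$$\gamma:=u\cdot g=\gamma_0/q\pm P\delta .$$
If $q>8/\epsilon$, this contradicts (3). So every $w_a:=qp_a/q_a$ is an integer, and $u\cdot e_a=\gamma w_a\pm P\delta$. In particular $u\cdot e_a\ge\gamma w_a/2$, which gives $\|w\|_1\le|w|^2\le4/\gamma^2$.

Add up the vectors $\pm(e_a-w_ag)$ one at a time, with signs that make their values nonnegative. Each term has value at most $P\delta$. Each partial sum has $\ell_\infty$-norm at most $N:=1+\|w\|_1\|g\|_\infty\leq P$. By (3) and induction, each partial sum has value at most $N/L$. Hence $\|u-\gamma w\|_1\le P\delta$. This proves (a), and multiplying by $g$ shows that $w\cdot g=1$.

Let the coins be the residues $y$ with $w\cdot y\equiv-1\pmod n$. Then (c) holds with $y'=-g$. For (b), round $f$ to $x'\equiv y$ and put $x=x'-(w\cdot x'+1)g$. Then $x\equiv y$, $w\cdot x=-1$ and $\|x-f\|_\infty\le P$. So $v_i\cdot(x-f)=-\gamma\pm P\delta$, which suffices.

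Finally, $\gamma|w|=1\pm P\delta$. So components with the same $w$ can be rescaled to a common $\gamma$, and the last paragraph applies to their union. ∎

### 4.2 Giving a coin to part of a cluster

Fix a cluster $C$ and a set $F$ of types on which $w$ vanishes. We allow $F=\varnothing$. Let $\Pi$ be the orthogonal projection onto $w^\perp$, and let $z(F)=\sum_{a\in F}z_a$. For $a\in F$ define
$$\pi_a=\frac1n\sum_{j:\,u_j(F)>0}n_j\frac{u_{j,a}}{u_j(F)},\qquad\rho_a=\max\{\pi_a,n^{-2}\}.$$
The sum includes groups outside $C$, and $\sum_a\pi_a\le1$. We use the seminorm
$$\|z\|_F^2=|\Pi z|^2+z(F)^2+\sum_{a\in F}z_a^2/\rho_a$$
and its inner product $\langle\cdot,\cdot\rangle_F$. It gives extra weight to types that few agents want. It satisfies $\|w\|_F=0$ and $\|z\|_F\le2n\|z\|_1$.

For distinct $i,j\in C$ we have
$$\|v_i\|_F\le2nD,\qquad\|v_i-v_j\|_F\ge|\Pi(v_i-v_j)|\ge\delta/2. \tag{4}$$
For the last inequality, write $\Pi(v_i-v_j)=v_i-(1+\kappa)v_j+\kappa(v_j-\gamma w)$ with $|\kappa|\le3D$. Its length is at least $|v_i|\sin\delta-3D^2$.

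For every group $j$, define $\varphi_j\in w^\perp$ by $z\cdot\varphi_j=\langle z,u_j\rangle_F/\|u_j\|_F$, with $\varphi_j=0$ if $\|u_j\|_F=0$. Its coordinates satisfy
$$-1\le\varphi_{j,a}\le2+\frac{u_{j,a}}{\rho_au_j(F)},$$
where the fraction is present only if $a\in F$ and $u_j(F)>0$. Therefore $\sum_j n_j\max\{\varphi_{j,a},0\}\le3n$.

Say that $\varphi_l$ *suits* $j$ if $u_j\cdot\varphi_l\ge(1-4/n^2)\|u_j\|_F>0$. In that case $u_j/\|u_j\|_F$ and $u_l/\|u_l\|_F$ are at seminorm distance at most $\sqrt8/n$, so $\|\varphi_l-\varphi_j\|_\infty\le6$. We conclude:

> **(∗)** Suppose that each group receives either $0$ or $\beta\varphi_l$, where $0\le\beta\le2b$ and $\varphi_l$ suits it. Then the load is $O(nb)$. If $F=\varnothing$, the size is $O(b)$.

Order $C$ by decreasing $\|v_i\|_F$, breaking ties arbitrarily. A *prefix* is a nonempty proper initial segment $A$ in this order. Let $n_A$ be its number of agents, and let $h_A=\min_{l\in A}\|v_l\|_F$. By (4), $h_A\ge\delta/4$.

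**Lemma 4.3.** *For every prefix $A$ and coin $y$, there is a pattern whose bundles are congruent modulo $n$ to $y$ on $A$ and to $0$ elsewhere. Its load is $O(n\gamma/h_A+1/\delta)$. If $F=\varnothing$, its size is $O(\gamma/h_A+1/(n\delta))$.*

*Proof.* Put $b=\gamma/h_A\le20/\delta$.

**Step 1: groups in $C$.** For $l\in A$ let
$$\beta_l=\max\{(1+\eta)\gamma/\|v_l\|_F,\ (1-\eta)b\}\le(1+\eta)b .$$
By (b) there is $z_l=\beta_l\varphi_l+\xi_l\equiv y$ with $\|\xi_l\|_\infty\le1/(n\delta)$ and $v_i\cdot\xi_l=-(1\pm\eta)\gamma$ for all $i\in C$. The groups in $A$ choose from $\{z_l\}$, and the other groups in $C$ get $0$.

For $l\in A$ we have $v_l\cdot z_l\ge0$. For $i\in C\setminus A$, (4) and $\|v_i\|_F\le\|v_l\|_F$ give
$$\langle v_i,v_l\rangle_F\le\|v_l\|_F^2-\delta^2/8\le(1-2\eta)\|v_l\|_F^2 .$$
Also $b\|v_i\|_F\le\gamma$. Whichever term defines $\beta_l$, it follows that $\beta_lv_i\cdot\varphi_l\le(1-\eta)\gamma$, and so $v_i\cdot z_l\le0$. Thus there is no envy within $C$.

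If $j\in A$ chooses $z_l$, then $\beta_lv_j\cdot\varphi_l\ge\beta_j\|v_j\|_F-2\eta\gamma\ge(1-3\eta)b\|v_j\|_F$. Since $\eta\le n^{-3}$, the vector $\varphi_l$ suits $j$.

**Step 2: groups outside $C$.** Let $\omega=n^5\sum_j u_j$, which every group values between $n^5$ and $n^6$. Each outside group gets the sum of its favorites from two menus:

- $0$ and $n$-roundings of $(1+\eta)b\varphi_l-\omega$, for all groups $l$;
- $0$ and $n$-roundings of $\xi_l$, for $l\in A$.

There is no envy among these groups. Suppose that $j$ chooses index $l$ in the first menu. Then $(1+\eta)b\,u_j\cdot\varphi_l$ is at least $n^5-n^2$ and at least $(1+\eta)b\|u_j\|_F-2n^2$. So $\varphi_l$ suits $j$.

**Step 3: envy between the two sides.** By (4), $\eta b\|v_i\|_F\le1$ for $i\in C$. So $i$ values its own bundle at least $b\|v_i\|_F-O(1)$, and any outside bundle at most $b\|v_i\|_F+O(n^2)$.

An outside group $j$ has nonnegative value for its own bundle. For each $l\in A$, this value is also at least
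$$(1+\eta)b\|u_j\|_F+u_j\cdot\xi_l-2n^6\ge u_j\cdot z_l-2n^6 .$$
Hence Lemma 4.1 applies. The multiples of the $\varphi_l$ are covered by (∗). All other terms have size $O(1/(n\delta))$, and so load $O(1/\delta)$. ∎

**Lemma 4.4.** *Let $C$ have $d_C$ groups and $n_C$ agents. Take at least $(d_C-1)/2$ prefixes $A$, each with $h_A\ge h$. Let $q$ be the greatest common divisor of $n$, $n_C$ and these $n_A$. Then every residue in $q\mathbb Z_n^t$ is attained by a pattern that is congruent to $0$ outside $C$ and has load*
$$O\big((n_C/d_C)(n\gamma/h+1/\delta)\big).$$
*If $F=\varnothing$, its size is at most this bound divided by $n$.*

*Proof.* Let $S\subseteq\mathbb Z_n$ consist of all $n_A+kn_C$, where $k\in\mathbb Z$ and $A$ is empty or one of the prefixes. It generates $q\mathbb Z_n$, and
$$|S|\ge\tfrac12d_C\lfloor n/n_C\rfloor\ge nd_C/(4n_C).$$

Let $y$ be a coin. To attain $kn_Cy$, round $0$ into the class $ky$ by Lemma 2.2, give the result to all groups of $C$, and apply Lemma 4.1. So every $sy$ with $s\in S$ is attained within the bounds of Lemma 4.3, with $h$ in place of $h_A$.

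By Lemma 2.4, every multiple of $qy$ is attained by a sum of at most $8n_C/d_C$ such patterns. By (c), every residue in $q\mathbb Z_n^t$ has the form $qy+kqy'$. ∎

### 4.3 Proof of the upper bound in Theorem 1.2

We first show that load $O(nK/\delta)$ always suffices. Choose a component with $n_C/d_C\le K$. Apply Lemma 4.4 with $F=\varnothing$, all prefixes and $h=\delta/4$. This attains $q\mathbb Z_n^t$ with load $O(nK/\delta)$. Here $q$ divides every group size in $C$, so $q\le K$.

It remains to match the target modulo $q$. Choose groups $i_1,\dots,i_s$ so that $\gcd(q,n_{i_1},\dots,n_{i_l})$ decreases to $1$, dropping by a factor $L_l\ge2$ at step $l$. The sums $\sum_l n_{i_l}y_l$ with $0\le y_l<L_l$ cover $\mathbb Z_q$, and $L_l\le q/2^{s-1}$. Lemma 3.1 with $T_l=sL_l$ matches the target modulo $q$ with size $O(q/\delta)$, as required.

This proves the upper bound when $K\ge9/8$. Now let $K<9/8$, and put $H=c_1\sqrt{\log n}$ for a small constant $c_1>0$. Since $n-d\le n(K-1)$, it suffices to attain every residue with load
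$$O\big((n-d)/\delta+n/(\delta H)\big). \tag{5}$$

Call a component *good* if more than $3/4$ of its agents form groups of size one. At most $2(n-d)$ agents are in larger groups. So the components that are not good contain at most $8(n-d)<n$ agents in total. For a good component, Lemma 4.4 with all prefixes has $q=1$ and $n_C/d_C\le4/3$.

**Case 1: some good component has $\gamma\le1/H$.** Lemma 4.4 with $F=\varnothing$ gives (5).

In the remaining cases, all good components are coarse, with $\gamma>1/H$ and $\|w\|_1\le4H^2$. A *class* is the union of all good components with a given $w$.

**Case 2: some class $C$ has at least $\sqrt n$ groups.** Let $F=\{a:w_a=0\}$, and let $J=\{i\in C:\|v_i\|_F<\delta H\gamma\}$. We show that $J$ is small.

Call $a\in F$ *light* if $\pi_a<n^{-2}$. For light $a$, we have $v_{i,a}\le n\pi_av_i(F)\le v_i(F)/n$. So for $i\in J$ the light coordinates of $\Pi v_i$ have total length at most $v_i(F)/\sqrt n\le\delta/8$. After we delete them, the points $\Pi v_i$, $i\in J$, are still $\delta/4$ apart by (4). They lie in the ellipsoid
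$$\sum_{a\notin F}z_a^2+\sum_{a\in F\text{ not light}}z_a^2/\pi_a\le(\delta H\gamma)^2 .$$

The Gaussian width of a set is $\mathbb E\sup_z g\cdot z$ for a standard Gaussian vector $g$. By Cauchy–Schwarz, this ellipsoid has width at most $\delta H\gamma\sqrt{\|w\|_1+1}\le6\delta H$. Sudakov's inequality [7] says that $N$ points at pairwise distance at least $\epsilon$ have width $\Omega(\epsilon\sqrt{\log N})$. Hence $|J|\le e^{O(H^2)}\le n^{1/4}$.

So the first $\lfloor d_C/2\rfloor$ prefixes have $h_A\ge\delta H\gamma$. One of the first $\lfloor d_C/2\rfloor$ groups has size one, so $q=1$. Lemma 4.4 gives (5).

**Case 3: every class has fewer than $\sqrt n$ groups,** and hence fewer than $2\sqrt n$ agents. Let $C$ be a good component with the least $\gamma$. Lemma 4.4 with $F=\varnothing$ attains the target by a pattern of size at most $B=\Theta(\gamma/\delta)$ that is congruent to $0$ outside $C$. Take $B$ divisible by $n$, and add $2B\mathbf1$ to every bundle. All entries now lie in $[B,3B]$. We reduce the load by offering most groups a cheaper bundle.

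Let $F=\{a:w_a=0\}$ and $b=1/(\delta H)$. Each group outside $C$ exchanges its bundle for its favorite among $n$-roundings of the $b\varphi_l$, if that is strictly better. A group in $C$ values these vectors at most $P$, by (4), and its own bundle at least $B$. So the result is a pattern with the same residue.

If $j$ exchanges and chooses index $l$, then $b\,u_j\cdot\varphi_l$ is at least $B-n^2$ and at least $b\|u_j\|_F-2n^2$. So $\varphi_l$ suits $j$. By (∗), the load is $O(BW+nb)$, where $W$ is the number of agents who keep their bundles.

Suppose that $j\notin C$ keeps its bundle and lies in a good component with parameters $\gamma',w'$. Then
$$b\|u_j\|_F-n^2\le3B\|u_j\|_1,\qquad\|u_j\|_1\le2\gamma'\|w'\|_1\le8/\gamma'\le8/\gamma .$$
So $\|u_j\|_F=O(H)$, and (a) gives $\|w'\|_F=O(H^2)$. Hence $\sum_{a\in F}w'_a/\rho_a=O(H^4)$. In particular, $w'$ vanishes on light types.

List $F$ as $a_1,a_2,\dots$ by decreasing $\pi_a$. Then $\pi_{a_k}\le1/k$, and so $\sum_k kw'_{a_k}=O(H^4)$. An integer $N$ has $e^{O(\sqrt N)}$ partitions, so there are $e^{O(H^2)}$ possibilities for $w'$ on $F$. Outside $F$ there are at most $4H^2$ coordinates, with sum at most $4H^2$, which gives at most $2^{8H^2}$ possibilities.

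Thus at most $n^{1/4}$ classes contain such a group $j$. Therefore $W\le8(n-d)+O(n^{3/4})$, and (5) follows. ∎

## 5 Lower bounds

### 5.1 Proof of the lower bounds in Theorems 1.1 and 1.2

It is enough to rule out EF allocations that give equal bundles within each group. Indeed, each of these finitely many allocations then has strict envy, which survives a small perturbation of the valuations. Perturb them so that each has positive entries that are linearly independent over $\mathbb Q$. Envy-freeness now forces equal bundles within groups. Multiplying the group sizes and the supplies by $r$ extends the bounds to every $r$.

We use unnormalized valuations. Choose $\sigma_1,\dots,\sigma_d\in\{0,1\}^k$, with $k=O(\log d)$, at pairwise Hamming distance at least $k/4$. Random words have this property. They are supported on $k$ *code types*, distinct from types $0$ and $1$. Put $\kappa=8\delta/\sqrt k$.

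In each construction, the angles exceed $\delta$ when $\delta$ is below an absolute constant. Every type other than $0$ has $X$ copies. The supply $m_0\ge X$ lies in a specified congruence class. We show how large $X$ must be if an EF allocation exists.

**Construction 1.** Take $d$ single agents with valuations $e_0+\kappa\sigma_j$, and let $m_0\equiv1\pmod d$. The differences $\max_i x_{i,0}-x_{j,0}$ are nonnegative and sum to $-1$ modulo $d$. Each is at most $\kappa$ times the number of code items held by $j$. So $d-1\le\kappa kX$, and
$$\mu=\Omega\big(d/(\delta\sqrt{\log d})\big). \tag{6}$$

The next two constructions use *blocking groups*, with valuations $e_1+\kappa\sigma_j$. If some agent holds $Y$ items of type $1$, every blocking agent needs value at least $Y$. The items of type $1$ and the code items supply total value at most $X(1+\kappa k)$.

**Construction 2, for $K\ge2$.** Let $s=\lfloor K\rfloor$. Take one agent with valuation $e_0$, a group of $s-1$ agents with valuation $e_0+2\delta e_1$, and $d-2$ blocking groups of size $s$. Let $m_0\equiv-1\pmod s$.

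The difference $x_{1,0}-x_{2,0}$ is nonnegative and congruent to $-1$ modulo $s$. So each agent of the second group holds at least $Y=(s-1)/(2\delta)$ items of type $1$. Counting these agents and the blocking agents gives $(s(d-1)-1)Y\le X(1+\kappa k)$. Hence
$$\mu=\Omega\!\left(\frac{nK}{\delta(1+\delta\sqrt{\log d})}\right). \tag{7}$$

**Construction 3, for $K<2$ and $n-d\ge5$.** Choose $s\in\{n-d-2,n-d-1\}$ with $d-s$ even. Then $s\le d-2$. Take $s$ blocking groups of size two and $(d-s)/2$ pairs of single agents. Pair $l$ has valuations $w_l$ and $w_l+3\delta e_1$, where $w_l=e_0+2f_l$ and $f_l$ is the unit vector of a new type. Let $m_0$ be odd.

Some pair holds an odd number of items of type $0$, so its two bundles have different $w_l$-values. The first agent must hold the better one. The second then needs at least $1/(3\delta)$ items of type $1$. So $2s/(3\delta)\le X(1+\kappa k)$, and
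$$\mu=\Omega\!\left(\frac{n-d}{\delta(1+\delta\sqrt{\log d})}\right). \tag{8}$$

For $K\ge2$, (7) gives the lower bound in both theorems. For $K<2$, (6) gives the one in Theorem 1.1. In this range $n(K-1)\le2(n-d)$, so (6) and (8) give the one in Theorem 1.2. If $n-d\le4$, (6) alone is enough. ∎

### 5.2 Proof of Theorem 1.3

Give agent $i$ the valuation $(1,1+s_i)$, where $s_i=(i-\frac12)/n$. The angles are at least $1/(5n)$. In an EF allocation, let agent $i$ hold $a_i$ items in total, of which $b_i$ are of type $2$. Put $\Delta a_i=a_{i+1}-a_i$ and $\Delta b_i=b_{i+1}-b_i$. Then
$$\Delta a_i+s_i\Delta b_i\le0\le\Delta a_i+s_{i+1}\Delta b_i .$$
It follows that $\Delta b_i\ge0$, $\Delta a_i\le0$ and $|n\Delta a_i+i\Delta b_i|\le\Delta b_i/2$. Moreover,
$$m_2=nb_n-\sum_{i<n}i\Delta b_i\equiv-\sum_{i<n}(n\Delta a_i+i\Delta b_i)\pmod n .$$
If $m_2\equiv\lfloor n/2\rfloor\pmod n$, this forces $b_n-b_1\ge n-1$. Then $a_i\ge a_n\ge b_n\ge n-1$ for all $i$, so $m_1+m_2\ge n(n-1)$.

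Let $m_1=m_2$ be the largest number in this congruence class below $n(n-1)/2$. There is no EF allocation, so $\mu>n(n-3)/2$. ∎

## 6 The exact divisibility condition

In this section $r$ is arbitrary, and bundles within a group may differ.

*Proof of Theorem 1.4.* In an EF allocation, any two bundles of group $i$ differ by an element of $Z_i$. So the group's total lies in $n_i\mathbb Z^t+Z_i$, and $m\in\Lambda$.

Conversely, fix one of the finitely many classes of $\Lambda/r\mathbb Z^t$, and represent it as $\sum_i z_i$ with $z_i\in Z_i$. Sum the patterns of Lemma 2.3 over all $i$, with $T=1+2\max_{i,j}|u_j\cdot z_i|$. Give the $i$th bundle to all members of group $i$, and add $z_i$ to the bundle of one member. Then add a common vector to make all bundles nonnegative.

This is an EF allocation of a fixed supply $m'$ in the chosen class. For every sufficiently large $m$ in that class, $m-m'$ has an EF allocation, by Theorem 1.1 if $d\ge2$ and by equal division if $d=1$. Add the two allocations. ∎

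For rational valuations, the condition is a single congruence.

**Corollary 6.1.** *Suppose that each $u_i$ is proportional to a primitive integer vector $w_i$. Let $q$ be the greatest common divisor of $r$ and all minors $w_{1,a}w_{j,b}-w_{1,b}w_{j,a}$. A sufficiently large supply $m$ has an EF allocation if and only if $q\mid w_1\cdot m$.*

*Proof.* The map $z\mapsto w_1\cdot z$ identifies $\mathbb Z^t/Z_1$ with $\mathbb Z$. Choose an integer vector $g$ with $w_j\cdot g=1$. Every $z\in Z_j$ equals $\sum_{a,b}z_ag_b(w_{j,b}e_a-w_{j,a}e_b)$, so the vectors in parentheses generate $Z_j$. Hence the image of $\Lambda$ is $q\mathbb Z$. ∎

*Remark.* If the entries of each valuation are linearly independent over $\mathbb Q$, then $\Lambda=r\mathbb Z^t$. The partial converse in [1] is stated under the weaker assumption of pairwise irrational ratios, which is not enough for $t\ge3$. For example, two agents with valuation $(1,\sqrt2,1+\sqrt2)$ can divide $m=(1,1,1)$ without envy.

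## Appendix A: Proof of Lemma 3.2

Call $y\in\mathbb Z^d$ a *relation* if $\sum_i n_iy_i\equiv0\pmod n$. Call it *short* if $0<\|y\|_\infty\le d^2$.

Suppose first that some pair $\{i,j\}$ supports no short relation. The set
$$\{an_i+bn_j:0\le a,b\le d^2\}\cup\{n_1,\dots,n_d\}\subseteq\mathbb Z_n$$
has more than $d^4$ elements and generates $\mathbb Z_n$. Lemma 2.4 applies with $h\le2n/d^4$. Take $L_i=L_j=hd^2$ and $L_l=h$ for the other groups, and put $T_l=\sqrt d\,L_l$ for all $l$. Then $\sum_lT_l\le6n/d^{3/2}=O(K)$.

Otherwise, every pair supports a short relation. Let $V\subseteq\mathbb R^d$ be the span of all short relations, which include $(1,\dots,1)$. Any two vectors of $V^\perp$ are parallel on every pair of coordinates, so $\dim V^\perp\le1$.

If $V^\perp=\mathbb R\alpha$ with $\alpha\ne0$, relabel and scale so that $\alpha_1=\|\alpha\|_\infty=1$. By Lemma 2.5, every element of $\mathbb Z_n$ is represented by a $y\in\mathbb Z^d$ such that $y-\kappa e_1\in V$ for some $|\kappa|\le2K$. If $V=\mathbb R^d$, the same holds with $\kappa=0$.

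Expand $y-\kappa e_1$ in a basis of short relations. Subtract from $y$ the combination given by the integer parts of the coefficients. The new vector represents the same element and is within $d^3$ of $\kappa e_1$ in every coordinate.

So we can take $L_1=\lceil2K\rceil+d^3$ and $T_1=2L_1$, with $L_l=d^3$ and $T_l=2d^{7/2}$ for $l>1$. Since $K\ge d^5$, we get $\sum_lT_l=O(K)$. ∎
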